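\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\N{{\mathbb N}}
\def\HH{{\mathcal H}}
\def\RR{{\mathcal R}}
\def\MN{{\mathcal M(N)}}
\def\MG{{\mathcal M(N)_{\rm gen}}}
\def\HG{{H^{1/2}_{+,{\rm gen}}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Action-angle variables for the Szeg\H{o} equation]{A short construction of the action-angle variables for the cubic Szeg\H{o} equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37K15, 47B35, 35B15}

\begin{abstract}
G\'erard and Grellier showed that the singular values of a Hankel operator and of its shift, completed by suitable angles, are global symplectic coordinates on the generic rational symbols of a given rank. These coordinates linearize the equation $i\partial_tu=\Pi(|u|^2u)$. We give an elementary proof of their theorem. The main step is a direct computation of the Liouville form, which replaces the Szeg\H{o} hierarchy, its Lax pairs and all the Poisson bracket calculations. Bijectivity is obtained by the realization method of Megretskii--Peller--Treil and Liang--Treil. We also give a short proof of the extension to infinite rank.
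\end{abstract}
\maketitle

\section{Introduction}

\subsection{The cubic Szeg\H{o} equation}
Let $L^2_+$ be the Hardy space of the series $u=\sum_{n\ge0}\hat u(n)z^n$ with square summable coefficients, and let $\Pi$ be the orthogonal projector of $L^2(\mathbb S^1)$ onto $L^2_+$. We set
$$(u|v)=\sum_{n\ge0}\hat u(n)\overline{\hat v(n)}\ ,\qquad \omega(u,v)=4\im(u|v)\ ,$$
and we write $H^{1/2}_+$ for the subspace on which $\|u\|_{H^{1/2}}^2:=\sum(n+1)|\hat u(n)|^2$ is finite. With the convention $dE.h=\omega(h,X_E)$, the energy $E(u)=\|u\|^4_{L^4}$ generates the cubic Szeg\H{o} equation of G\'erard and Grellier \cite{GG1},
\begin{equation}\label{szego}
i\partial_tu=\Pi(|u|^2u)\ .
\end{equation}
Its integrability is expressed through two antilinear Hilbert--Schmidt operators attached to $u\in H^{1/2}_+$,
$$H_u(h)=\Pi(u\overline h)\ ,\qquad K_u=H_uT\ ,$$
where $T$ is the multiplication by $z$.

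Let $\MN$ be the set of symbols $u$ for which $H_u$ has rank $N$. Kronecker's theorem (see \cite{P} and the appendix of \cite{GG1}) identifies it with the set of irreducible fractions $P/Q$ such that $Q(0)=1$, $Q$ has no zero in the closed unit disc, and $\max(1+\deg P,\deg Q)=N$. Thus $\MN$ is a complex submanifold of $H^{1/2}_+$ of complex dimension $2N$, with the coefficients of $P$ and $Q$ as coordinates. The form $\omega$ is nondegenerate on it, because $\omega(ih,h)=4\|h\|^2$.

\subsection{Action-angle variables in the finite rank case}
Following \cite{GG2}, let $\MG$ consist of those $u\in\MN$ for which the range of $H_u$ does not contain $1$ and the vectors $H_u^2(1),H_u^4(1),\dots,H_u^{2N}(1)$ are independent. We shall check in Section \ref{preli} that this set is open and that, for $u\in\MG$, the positive eigenvalues $\lambda_j^2$ of $H_u^2$ and $\mu_m^2$ of $K_u^2$ are simple, with
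$$\lambda_1>\mu_1>\lambda_2>\dots>\lambda_N>\mu_N>0\ .$$
There are unit vectors $e_j,f_m$, unique up to sign, such that $H_ue_j=\lambda_je_j$ and $K_uf_m=\mu_mf_m$. Put
\begin{equation}\label{variables}
I_j=2\lambda_j^2\ ,\quad L_m=2\mu_m^2\ ,\quad \varphi_j=\arg(1|e_j)^2\ ,\quad \theta_m=\arg(u|f_m)^2\ ,
\end{equation}
and $\Omega_N=\{I_1>L_1>I_2>\dots>I_N>L_N>0\}\subset\R^{2N}$. Our purpose is to give a simple proof of the main result of \cite{GG2}.

\begin{theorem}[G\'erard--Grellier]\label{main}
The map $\chi_N=(I,L;\varphi,\theta)$ is a diffeomorphism of $\MG$ onto $\Omega_N\times\T^{2N}$, and
\begin{equation}\label{darboux}
\chi_{N*}\omega=\sum_{j=1}^NdI_j\wedge d\varphi_j+\sum_{m=1}^NdL_m\wedge d\theta_m\ .
\end{equation}
\end{theorem}

\begin{corollary}\label{flow}
On $\MG$, equation \eqref{szego} takes the form
$$\dot I_j=\dot L_m=0\ ,\qquad \dot\varphi_j=\tfrac12I_j\ ,\qquad \dot\theta_m=-\tfrac12L_m\ .$$
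\end{corollary}

The longest part of the proof in \cite{GG2} concerns \eqref{darboux}. The brackets of actions with angles are derived there from two Lax pairs for the Szeg\H{o} hierarchy of \cite{GG1}. The three families of brackets between angles are then extracted from three further calculations on auxiliary functionals. The later treatment in \cite[Chapter 7]{GG3}, which allows multiple singular values, also goes through the flows of the hierarchy.

Here we compute a primitive of $\omega$ instead, and show that
\begin{equation}\label{liouville}
\im(u|du)=\sum_{j=1}^N\lambda_j^2\,d\varphi_j+\sum_{m=1}^N\mu_m^2\,d\theta_m\ .
\end{equation}
When the spectral decompositions of $H_u$ and $K_u$ are differentiated, the left hand side splits into two parts, one due to the motion of the angles and one due to the motion of the eigenvectors. The rank one identity $H_u^2-K_u^2=(\,\cdot\,|u)u$ shows that the second part is exactly twice $\im(u|du)$, and \eqref{liouville} follows. No flow is involved, and no formula for the derivatives of the eigenvectors is needed. To our knowledge this argument is new. It also shows that $\chi_N$ is a local diffeomorphism.

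The bijectivity of $\chi_N$ is an inverse spectral theorem. For this part, Liang and Treil \cite{LT1}, \cite{LT2} have already replaced the topological argument of \cite{GG2} by a direct construction; see also G\'erard, Pushnitski and Treil \cite{GPT} for the antilinear formulation. Their method comes from linear system theory, through Ober \cite{O} and Megretskii, Peller and Treil \cite{MPT}. We use the same construction, and claim no novelty for it. It is very short in finite rank, and we include all the details. As a result, our proof of Theorem \ref{main} relies only on the above description of $\MN$, on linear algebra, on the smooth dependence of simple eigenvalues and their projectors, and on the inverse function theorem.

\subsection{The infinite dimensional case}
Let $\HG$ be the set of $u\in H^{1/2}_+$ such that $H_u$ has infinite rank, the positive eigenvalues of $H_u^2$ are simple, and $(1|e_j)\ne0$ for all $j$. Definitions \eqref{variables} still make sense. In both the finite and the infinite case we write
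\begin{equation}\label{polar}
\zeta_j=\lambda_j{\rm e}^{-i\varphi_j}\ ,\qquad \gamma_m=\mu_m{\rm e}^{-i\theta_m}\ .
\end{equation}
We also reprove the second theorem of \cite{GG2}.

\begin{theorem}[G\'erard--Grellier]\label{infinite}
The map $\chi:u\mapsto(\zeta,\gamma)$ is a homeomorphism of $\HG$ onto
$$\Xi=\{(\zeta,\gamma)\in\ell^2\times\ell^2\ :\ |\zeta_1|>|\gamma_1|>|\zeta_2|>|\gamma_2|>\dots>0\}\ .$$
It transforms \eqref{szego} into $i\dot\zeta_j=\lambda_j^2\zeta_j$, $i\dot\gamma_m=-\mu_m^2\gamma_m$.
\end{theorem}

The additional difficulty is to show that the powers of a certain contraction tend strongly to $0$. In \cite{LT1} this is done with the L\"owner--Heinz inequality and the functional model of completely nonunitary contractions. We need neither. We use instead an elementary property of the compact solutions $R$ of $ARA^*=R$, for which we refer to Douglas \cite{Do} and Duggal \cite{Du}, and whose proof is included.

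\subsection{Organization of the paper}
Section \ref{preli} contains the linear algebra of rank one perturbations. Theorem \ref{main} and Corollary \ref{flow} are proved in Section \ref{actionangle}. Section \ref{infini}, which is not used before, deals with Theorem \ref{infinite}.

\section{Preliminaries}\label{preli}

\subsection{The shifted Hankel operator}
An antilinear operator $H$ is called symmetric if $(Hx|y)=(Hy|x)$ for all $x,y$. In that case $H^2$ is linear and selfadjoint, $(H^2x|x)=\|Hx\|^2$, and $\ker H$ is the orthogonal complement of the range of $H$.

We have $H_u(z^n)=T^{*n}u$, that is $(H_uz^n|z^k)=\hat u(n+k)$. Hence $H_u$ and $K_u=H_uT=T^*H_u$ are symmetric. From $TT^*=I-(\,\cdot\,|1)1$ and $H_u(1)=u$ we get
\begin{equation}\label{rankone}
H_u^2-K_u^2=(\,\cdot\,|u)u\ .
\end{equation}
Let $\RR_u$ be the closure of the range of $H_u$. It contains $u$. Both $H_u$ and $K_u$ take their values in $\RR_u$ and vanish on $\RR_u^\perp$.

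By a \emph{triple of size $N$} we mean two invertible symmetric antilinear operators $H,K$ on an $N$-dimensional Hilbert space $\HH$, together with a cyclic vector $p$ of $H^2$, such that
\begin{equation}\label{triple}
H^2-K^2=(\,\cdot\,|p)p\ .
\end{equation}
Two triples are \emph{equivalent} if a linear unitary map carries one to the other.

\begin{lemma}\label{generic}
An element $u$ of $\MN$ lies in $\MG$ if and only if $(H_u,K_u,u)$ is a triple on $\RR_u$. The set $\MG$ is open in $\MN$.
\end{lemma}

\begin{proof}
The operator $H_u$ is bijective on $\RR_u$ and sends $H_u^{2k-2}u$ to $H_u^{2k}(1)$. So the vectors $H_u^{2k}(1)$, $1\le k\le N$, are independent exactly when $u$ is cyclic for $H_u^2$ on $\RR_u$. Since $K_u=T^*H_u$ and $\ker T^*=\C1$, we have $1\notin\RR_u$ exactly when $K_u$ is injective on $\RR_u$, that is when $K_u$ has rank at least $N$. Both conditions are open.
\end{proof}

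\subsection{Spectral theory of triples}
Let $\Xi_N$ be the set of $(\zeta,\gamma)\in\C^N\times\C^N$ with $|\zeta_1|>|\gamma_1|>\dots>|\zeta_N|>|\gamma_N|>0$. We identify it with $\Omega_N\times\T^{2N}$ by means of \eqref{polar} and $I_j=2\lambda_j^2$, $L_m=2\mu_m^2$. The next lemma is the classical reconstruction of a rank one perturbation from two spectra, with phases added.

\begin{lemma}\label{spectral}
Given a triple of size $N$, there are a unique $(\zeta,\gamma)\in\Xi_N$ and unique orthonormal bases $(a_j)$, $(b_m)$ of $\HH$ such that
\begin{equation}\label{bases}
Ha_j=\overline\zeta_ja_j\ ,\quad (p|a_j)>0\ ,\qquad Kb_m=\gamma_mb_m\ ,\quad (p|b_m)>0\ .
\end{equation}
The vectors $p$ and $b_m$ have real coordinates in the basis $(a_j)$. The data $(\zeta,\gamma)$ define a bijection from the set of equivalence classes of triples onto $\Xi_N$.
\end{lemma}

\begin{proof}
Because $p$ is cyclic, the eigenvalues $\lambda_1^2>\dots>\lambda_N^2$ of $H^2$ are simple, and each has exactly one unit eigenvector $a_j$ with $p_j:=(p|a_j)>0$. In this basis $K^2$ has the real symmetric matrix
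$$M=(\lambda_j^2\delta_{jk}-p_jp_k)_{j,k}\ ,$$
and the determinant formula for a rank one perturbation gives
\begin{equation}\label{det}
\frac{\det(\sigma I-M)}{\prod_j(\sigma-\lambda_j^2)}=1+\sum_j\frac{p_j^2}{\sigma-\lambda_j^2}\ .
\end{equation}
The right hand side changes sign in each interval $(\lambda_{j+1}^2,\lambda_j^2)$ and in $(-\infty,\lambda_N^2)$. As $K^2$ is positive definite, its eigenvalues $\mu_m^2$ therefore satisfy $\lambda_1>\mu_1>\dots>\lambda_N>\mu_N>0$. An eigenvector of $K^2$ orthogonal to $p$ would be an eigenvector of $H^2$ with the same eigenvalue, which is impossible. So each $\mu_m^2$ has exactly one unit eigenvector $b_m$ with $(p|b_m)>0$. Its coordinates are real, since $M$ and the $p_j$ are real. The operator $H$ commutes with $H^2$, so it preserves the line $\C a_j$, and $Ha_j=\overline\zeta_ja_j$ with $|\zeta_j|=\lambda_j$. Likewise $Kb_m=\gamma_mb_m$ with $|\gamma_m|=\mu_m$. This proves the first two assertions.

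Identity \eqref{det} now reads
\begin{equation}\label{product}
\prod_j\frac{\sigma-\mu_j^2}{\sigma-\lambda_j^2}=1+\sum_j\frac{p_j^2}{\sigma-\lambda_j^2}\ ,
\end{equation}
which, by partial fractions, is equivalent to
\begin{equation}\label{residue}
p_j^2=(\lambda_j^2-\mu_j^2)\prod_{k\ne j}\frac{\lambda_j^2-\mu_k^2}{\lambda_j^2-\lambda_k^2}\qquad\text{for all }j\ .
\end{equation}
Hence, in the basis $(a_j)$, the data determine successively $H$, $p$, $M$, the $b_m$ and $K$.

Conversely, let $(\zeta,\gamma)\in\Xi_N$, and let $(a_j)$ be the canonical basis of $\C^N$. All the factors in \eqref{residue} are positive, so this formula defines numbers $p_j>0$. By \eqref{det} and \eqref{product}, the corresponding matrix $M$ has the eigenvalues $\mu_m^2$. Choose its eigenvectors $b_m$ as above, and set
\begin{equation}\label{expansion}
Hx=\sum_j\overline\zeta_j\,(a_j|x)\,a_j\ ,\qquad Kx=\sum_m\gamma_m\,(b_m|x)\,b_m\ .
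\end{equation}
These operators are antilinear, symmetric and invertible, with $H^2={\rm diag}(\lambda_j^2)$ and $K^2=M$. So $(H,K,p)$ is a triple with data $(\zeta,\gamma)$.
\end{proof}

\begin{lemma}\label{smooth}
For $u\in\MG$, the data of the triple $(H_u,K_u,u)$ are $\chi_N(u)$. These data and the vectors $a_j,b_m\in L^2_+$ are smooth functions of $u$.
\end{lemma}

\begin{proof}
The unit solutions of $H_ue_j=\lambda_je_j$ are the vectors $e_j=c\,a_j$ with $c^2=\overline\zeta_j/\lambda_j$. By symmetry,
\begin{equation}\label{oneu}
\lambda_j(1|e_j)=(1|H_ue_j)=(e_j|u)\ ,
\end{equation}
and $(e_j|u)=c\,p_j$. Hence $\arg(1|e_j)^2=-\arg\zeta_j$. Similarly $f_m=c'b_m$ with $c'^2=\gamma_m/\mu_m$, and $(u|f_m)=\overline{c'}(u|b_m)$ gives $\arg(u|f_m)^2=-\arg\gamma_m$. This agrees with \eqref{variables} and \eqref{polar}.

The selfadjoint operators $H_u^2$, $K_u^2$ depend smoothly on $u$, and their positive eigenvalues are simple and isolated. The associated spectral projectors, being contour integrals of the resolvent, are smooth. So are $a_j$ and $b_m$, which are the normalized projections of $u$, and so are $\overline\zeta_j=(H_ua_j|a_j)$ and $\gamma_m=(K_ub_m|b_m)$.
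\end{proof}

\section{The action-angle variables}\label{actionangle}

The proof of Theorem \ref{main} has three steps. By Section \ref{preli}, the bijectivity of $\chi_N$ means that every triple is equivalent to the triple of exactly one symbol. We prove uniqueness, then existence. The third step is the computation of the Liouville form.

\subsection{The inverse spectral formula}
To a triple we attach the linear operator $A$ and the vector $q$ defined by
\begin{equation}\label{Aq}
AH=K\ ,\qquad Hq=p\ .
\end{equation}
For the triple of a symbol $u$, the operator $A$ is the restriction of $T^*$ to $\RR_u$, and $q$ is the orthogonal projection of $1$ onto $\RR_u$. As in \cite{GG2}, the identity $\hat u(n)=(T^{*n}u|1)$ therefore gives
\begin{equation}\label{inverse}
\hat u(n)=(A^np|q)\ ,\qquad n\ge0\ .
\end{equation}
The right hand side depends only on the equivalence class of the triple. Hence $\chi_N$ is injective.

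\subsection{The surjectivity of $\chi_N$}

\begin{lemma}\label{contraction}
For every triple, we have
\begin{equation}\label{defect}
AH=HA^*\ ,\qquad A^*A=I-(\,\cdot\,|q)q\ ,
\end{equation}
and $A$ has no eigenvalue of modulus $1$.
\end{lemma}

\begin{proof}
The first identity follows from $(HA^*x|y)=(Hy|A^*x)=(Ky|x)=(Kx|y)$. If $x=Hy$, then $(x|q)=(p|y)$, and \eqref{triple} yields
$$\|Ax\|^2=\|Ky\|^2=\|Hy\|^2-|(p|y)|^2=\|x\|^2-|(x|q)|^2\ ,$$
which gives the second one.

Let $|\tau|=1$ and $x\in F:=\ker(A-\tau I)$. Then $(x|q)=0$, so $A^*Ax=x$ and $A^*x=\overline\tau x$. By antilinearity, $AHx=HA^*x=\tau Hx$. Thus $Hx\in F$, and consequently $(p|x)=(Hx|q)=0$. So $F$ is invariant under $H^2$ and orthogonal to the cyclic vector $p$, whence $F=\{0\}$.
\end{proof}

\begin{proposition}\label{realization}
Every triple of size $N$ is equivalent to the triple of some $u\in\MG$.
\end{proposition}

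\begin{proof}
By Lemma \ref{contraction}, the eigenvalues of $A$ lie in the open unit disc, so $A^n\to0$. Summing the identities $|(A^nx|q)|^2=\|A^nx\|^2-\|A^{n+1}x\|^2$, we see that
$$Vx:=\sum_{n\ge0}(A^nx|q)\,z^n$$
defines an isometry of $\HH$ into $L^2_+$. It satisfies $VA=T^*V$ and $V^*z^n=A^{*n}q$. Put $u=Vp$. Then
$$VHV^*z^n=VHA^{*n}q=VA^np=T^{*n}u\ .$$
Adding the squared norms over $n$, we find that $u\in H^{1/2}_+$, with
\begin{equation}\label{norm}
\|u\|_{H^{1/2}}^2=\sum_j\lambda_j^2\ .
\end{equation}
Since $T^{*n}u=H_u(z^n)$, we obtain $H_u=VHV^*$, and then $K_u=T^*VHV^*=VKV^*$. Hence $\RR_u=V\HH$, and $V$ carries $(H,K,p)$ to $(H_u,K_u,u)$. In particular $H_u$ has rank $N$, and $u\in\MG$ by Lemma \ref{generic}.
\end{proof}

\subsection{The Liouville form}
We come to the main step.

\begin{proposition}\label{primitive}
Along every smooth curve $t\mapsto u(t)$ in $\MG$,
$$\im(u|\dot u)=\sum_j\lambda_j^2\dot\varphi_j+\sum_m\mu_m^2\dot\theta_m\ .$$
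\end{proposition}

\begin{proof}
For a smooth curve $v$ in a Hilbert space, write $\alpha(v)=\im(v|\dot v)$. We compute $\alpha(u)$ in two ways.

First, regard the Hankel matrices $\Gamma=(\hat u(n+k))_{n,k\ge0}$ and $\tilde\Gamma=(\hat u(n+k+1))_{n,k\ge0}$ as vectors of $\ell^2(\N\times\N)$. The coefficient $\hat u(n)$ occurs $n+1$ times in $\Gamma$ and $n$ times in $\tilde\Gamma$. Therefore
$$\alpha(u)=\alpha(\Gamma)-\alpha(\tilde\Gamma)\ .$$
Denote by $v\otimes w$ the matrix $(\hat v(n)\hat w(k))_{n,k}$, so that $(v\otimes w|v'\otimes w')=(v|v')(w|w')$. By \eqref{bases}, the operators $H_u$, $K_u$ are given on $L^2_+$ by \eqref{expansion}, which means that
$$\Gamma=\sum_j\lambda_j{\rm e}^{i\varphi_j}\,a_j\otimes a_j\ ,\qquad \tilde\Gamma=\sum_m\mu_m{\rm e}^{-i\theta_m}\,b_m\otimes b_m\ .$$
We differentiate these sums. Since
$$(a_k\otimes a_k\,|\,\dot a_j\otimes a_j+a_j\otimes\dot a_j)=2\delta_{jk}(a_j|\dot a_j)\ ,$$
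and likewise for the $b_m$, only diagonal terms contribute:
$$\alpha(\Gamma)=\sum_j\lambda_j^2\big(2\alpha(a_j)-\dot\varphi_j\big)\ ,\qquad \alpha(\tilde\Gamma)=\sum_m\mu_m^2\big(2\alpha(b_m)+\dot\theta_m\big)\ .$$
Thus
\begin{equation}\label{first}
\alpha(u)=2\Big(\sum_j\lambda_j^2\alpha(a_j)-\sum_m\mu_m^2\alpha(b_m)\Big)-\sum_j\lambda_j^2\dot\varphi_j-\sum_m\mu_m^2\dot\theta_m\ .
\end{equation}

Second, introduce the finite rank operator $D=\sum_j(\,\cdot\,|a_j)\dot a_j$. If $v=\sum_jc_ja_j$ with \emph{real} smooth coefficients $c_j$, then $(v|\dot v)=(v|Dv)+\sum_jc_j\dot c_j$, so that
$$\alpha(v)=\im(v|Dv)\ .$$
By Lemma \ref{spectral}, this applies to each of the vectors $a_j$, $b_m$ and $u$. Now \eqref{rankone} can be written
$$(\,\cdot\,|u)u=\sum_j\lambda_j^2(\,\cdot\,|a_j)a_j-\sum_m\mu_m^2(\,\cdot\,|b_m)b_m\ .$$
Compose on the left with $D^*$ and take the imaginary part of the trace. The trace of $(\,\cdot\,|v)D^*v$ is $(v|Dv)$, so we get
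\begin{equation}\label{second}
\alpha(u)=\sum_j\lambda_j^2\alpha(a_j)-\sum_m\mu_m^2\alpha(b_m)\ .
\end{equation}
Substituting \eqref{second} into \eqref{first} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We already know that $\chi_N$ is a smooth bijection. The exterior derivative of the one-form $2\im(u|du)$ is
$$(h_1,h_2)\mapsto2\im(h_1|h_2)-2\im(h_2|h_1)=\omega(h_1,h_2)\ .$$
By Proposition \ref{primitive}, this one-form equals $\sum I_j\,d\varphi_j+\sum L_m\,d\theta_m$ on $\MG$. Hence, on $\MG$,
$$\omega=\sum_jdI_j\wedge d\varphi_j+\sum_mdL_m\wedge d\theta_m\ .$$
A tangent vector annihilated by $d\chi_N$ thus lies in the kernel of $\omega$, and is zero. Both manifolds have real dimension $4N$, so $\chi_N$ is a local diffeomorphism. Being bijective, it is a diffeomorphism, and the last formula is \eqref{darboux}.
\end{proof}

\subsection{The solution of the cubic Szeg\H{o} equation}

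\begin{proof}[Proof of Corollary \ref{flow}]
The function $|u|^2$ is real, its mean is $\|u\|^2$, and $\Pi(|u|^2)=H_uu$. Parseval's formula and \eqref{rankone} give
$$E(u)=2\|H_uu\|^2-\|u\|^4=\Tr H_u^4-\Tr K_u^4=\frac14\sum_j(I_j^2-L_j^2)\ .$$
The flow of \eqref{szego} preserves $\MN$ by \cite{GG1}, so its restriction to $\MN$ is the Hamiltonian flow of the restriction of $E$. In view of \eqref{darboux}, Hamilton's equations are the stated ones.
\end{proof}

\section{Extension to infinite dimension}\label{infini}

We now prove Theorem \ref{infinite}. An \emph{infinite triple} consists of two symmetric antilinear Hilbert--Schmidt operators $H,K$ on an infinite dimensional Hilbert space $\HH$ and of a cyclic vector $p$ of $H^2$, such that $H$ is injective and \eqref{triple} holds. The operator $K$ may have a kernel. Cyclicity means that the eigenvalues of $H^2$ are simple and that no eigenvector is orthogonal to $p$. So, by \eqref{oneu}, $u\in\HG$ if and only if $(H_u,K_u,u)$ is an infinite triple on $\RR_u$.

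\begin{lemma}\label{spectralinf}
Lemma \ref{spectral} holds for infinite triples, with $\Xi$ in place of $\Xi_N$, and with $(b_m)$ an orthonormal basis of $(\ker K)^\perp$.
\end{lemma}

\begin{proof}
Define $\lambda_j,a_j,p_j,M$ as before. For $\sigma\ne0$, identity \eqref{det} holds with the quotient of Fredholm determinants $\det(I-M/\sigma)/\prod_j(1-\lambda_j^2/\sigma)$ on the left. On $(0,\infty)$, its right hand side has a simple pole at each $\lambda_j^2$, one simple zero in each interval $(\lambda_{j+1}^2,\lambda_j^2)$, and no other zero. So the positive eigenvalues $\mu_m^2$ of $M$ are simple and strictly interlace with the $\lambda_j^2$. Relations \eqref{bases}, \eqref{product}, \eqref{residue} follow as before, and the data determine the triple.

Conversely, let $(\zeta,\gamma)\in\Xi$, and let $p^{(N)}$ be the vector associated with its first $N$ pairs, completed by zeros. Taking the trace in \eqref{triple}, we have
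\begin{equation}\label{mass}
\|p^{(N)}\|^2=\sum_{j\le N}(\lambda_j^2-\mu_j^2)\ .
\end{equation}
The factors with $k>j$ in \eqref{residue} exceed $1$, so $p_j^{(N)}$ increases with $N$. Hence $p^{(N)}$ converges in $\ell^2$ to a vector $p$ with positive entries. Identity \eqref{product} and the inequality $M\ge0$ pass to the limit. By the determinant identity, the positive eigenvalues of $M$ are the $\mu_m^2$, and \eqref{expansion} defines the required triple.
\end{proof}

As in Lemma \ref{smooth}, the data of $(H_u,K_u,u)$ are $\chi(u)$, and each coordinate of $\chi$ is continuous. So is the squared norm $\|\chi(u)\|^2=\sum(2n+1)|\hat u(n)|^2$. Therefore $\chi$ is continuous with values in $\ell^2\times\ell^2$.

\begin{proposition}
The map $\chi:\HG\to\Xi$ is bijective.
\end{proposition}

\begin{proof}
For an infinite triple, $H$ has dense range, and $\|Ky\|^2+|(p|y)|^2=\|Hy\|^2$. So the linear maps $Hy\mapsto Ky$ and $Hy\mapsto(p|y)$ extend to a contraction $A$ and to a functional $(\,\cdot\,|q)$ with $\|q\|\le1$. These are the unique solutions of \eqref{Aq}. Formula \eqref{inverse} and Lemma \ref{contraction} hold with the same proofs, and in particular $\chi$ is injective. The proof of Proposition \ref{realization} gives the surjectivity as soon as $A^nx\to0$ for every $x\in\HH$.

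To prove this, note that $AH^2A^*=K^2\le H^2$. Hence the operators $R_n=A^nH^2A^{*n}$ decrease to a strong limit $R$, with $0\le R\le H^2$ and $ARA^*=R$. In particular $R$ is compact. Suppose that $R\ne0$. Then $G=\ker(R-\|R\|I)$ is nonzero and finite dimensional, and, for $x\in G$,
$$\|R\|\,\|x\|^2=(RA^*x|A^*x)\le\|R\|\,\|A^*x\|^2\le\|R\|\,\|x\|^2\ .$$
Equality holds throughout, so $A^*$ maps $G$ isometrically into itself. Thus $A^*x=\tau x$ for some $x\ne0$ and $|\tau|=1$. Since $A$ is a contraction, this implies $Ax=\overline\tau x$, contrary to Lemma \ref{contraction}. So $R=0$, and
$$\|A^nHy\|^2=\|HA^{*n}y\|^2=(R_ny|y)\longrightarrow0\ .$$
We conclude by the density of the range of $H$ and the bound $\|A^n\|\le1$.
\end{proof}

In the last proposition, each $\Xi_N$ is embedded in $\ell^2\times\ell^2$ by adding zeros.

\begin{proposition}\label{continuity}
If a sequence of data in $\Xi\cup\bigcup_N\Xi_N$ converges in $\ell^2\times\ell^2$ to $\chi(u)\in\Xi$, then the corresponding symbols $u^{(r)}$ converge to $u$ in $H^{1/2}_+$.
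\end{proposition}

\begin{proof}
Realize all the triples in $\ell^2$, with $(a_j)$ the canonical basis, extending operators and vectors by zero in the finite case. The sequences $(\lambda_k^2-\mu_k^2)_k$ converge in $\ell^1$, so \eqref{residue} gives $p_j^{(r)}\to p_j$ for each $j$. As in \eqref{mass}, $\|p^{(r)}\|\to\|p\|$. Hence $p^{(r)}\to p$ and $M^{(r)}\to M$ in norm. By simplicity of the eigenvalues, $b_m^{(r)}\to b_m$ for each $m$, and \eqref{expansion} shows that $K^{(r)}\to K$ in norm. From
$$Aa_j=Ka_j/\overline\zeta_j\ ,\qquad (q|a_j)=p_j/\zeta_j\ ,\qquad \|A\|\le1\ ,\qquad\|q\|\le1\ ,$$
and the same relations at rank $r$, valid for each fixed $j$ when $r$ is large, we infer that $A^{(r)}\to A$ strongly and $q^{(r)}\to q$ weakly. By \eqref{inverse}, every Fourier coefficient of $u^{(r)}$ converges to that of $u$. By \eqref{norm}, the $H^{1/2}$ norms converge as well, and the result follows.
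\end{proof}

In particular, $\chi$ is a homeomorphism. It remains to identify the evolution. Let $u_0\in\HG$ have data $(\zeta,\gamma)$, and let $u_0^{(N)}\in\MG$ correspond to the first $N$ pairs. By Proposition \ref{continuity}, $u_0^{(N)}\to u_0$ in $H^{1/2}_+$. The flow of \eqref{szego} is globally defined and continuous on $H^{1/2}_+$ \cite[Theorem 2.1]{GG1}, so the corresponding solutions satisfy $u^{(N)}(t)\to u(t)$. By Corollary \ref{flow}, the data of $u^{(N)}(t)$ are the first $N$ pairs of
$$\big((\zeta_j{\rm e}^{-i\lambda_j^2t})_{j\ge1},(\gamma_m{\rm e}^{i\mu_m^2t})_{m\ge1}\big)\in\Xi\ .$$
A second application of Proposition \ref{continuity} shows that $u(t)\in\HG$ and that $\chi(u(t))$ is this point. Theorem \ref{infinite} is proved.

\end{document}
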